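\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Prod}{{\rm Prod}}
\newcommand{\Pinj}{{\rm Pinj}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title{Dual pairs, indecomposable pure-injectives and definable classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
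\maketitle

\begin{abstract}
In \cite{MP} Mehdi and Prest show that definability passes from the first class of an almost dual pair to the second, provided that the pair is a dual pair. We determine the countable rings over which every almost dual pair is dual; they include all those without superdecomposable pure-injectives. We also treat several classes of uncountable rings, and we show that the characterisation fails in cardinality $\aleph_1$.
\end{abstract}

\section{Introduction}\label{intro}

Let $R$ be a ring and write $M^\ast=\Hom_{\mathbb Z}(M,{\mathbb Q}/{\mathbb Z})$ for the dual of a module $M$. Extending work of Holm \cite{Holm}, Mehdi and Prest \cite{MP} studied almost dual pairs $(\cS,\cP)$, in which $\cP$ is a suitably closed class of right modules and $\cS$ consists of the left modules whose duals lie in $\cP$. Such a pair is dual if $\cS$ is large enough for $\cP$ to be recovered from it. Their main theorem deduces definability of the second class from that of the first under this extra hypothesis. To verify the hypothesis one has to find left modules with prescribed duals, and the purpose of this paper is to decide when that can be done.

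\vspace{4pt}

We keep the notation of \cite{MP}. Given a class $\cX$ of modules, $\Prod(\cX)$ consists of the direct summands of products of members of $\cX$, the class $\cX^+$ consists of the pure submodules of members of $\cX$, and $\Pinj(\cX)$ of the pure-injective members of $\cX$. A class is {\bf definable} if it is closed under products, direct limits and pure submodules. A nonzero pure-injective is {\bf superdecomposable} if it has no indecomposable direct summand. A class of pure-injectives is {\bf cogenerated by indecomposables} if it has the form $\Prod(\cN)$ for a set $\cN$ of indecomposable pure-injectives. Such a set $\cN$ is {\bf independent} if $N\notin\Prod(\cN\setminus\{N\})$ for all $N\in\cN$. Our general reference is \cite{PreNBK}.

Classes $\cS\subseteq R\mbox{-Mod}$ and $\cP\subseteq\mbox{Mod-}R$ form an {\bf almost dual pair} if $\cP$ is closed under products, direct summands and pure-injective hulls, and $\cS=\{M:M^\ast\in\cP\}$. They form a {\bf dual pair} if, in addition, $\Pinj(\cP)=\Prod(\cS^\ast)$. The result that we start from is this.

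\begin{theorem}\label{MPthm} {\rm (\cite[4.3, 4.4]{MP})} Let $(\cS,\cP)$ be an almost dual pair. Then $\cS$ is definable iff it is closed under products. Moreover $\cP^+$ is definable iff $\cP^\ast\subseteq\cS$, iff $\cS$ is definable and $(\cS,\cP)$ is a dual pair.
\end{theorem}

One obstruction to duality is found in \cite{MP}: in a dual pair, $\Pinj(\cP)$ is cogenerated by indecomposables. Our main result (\ref{main}) is that, over a countable ring, every almost dual pair is dual iff this obstruction never occurs, iff there is no uncountable independent set of indecomposable pure-injectives. In that case every $\Pinj(\cP)$ is cogenerated by the dual of a single countable module, and all the conditions in \ref{MPthm} reduce to closure of $\cS$ under products (\ref{def}). In the opposite case there are $2^{2^{\aleph_0}}$ classes $\cS$. The first case includes every countable ring without superdecomposable pure-injectives and also some rings which have them (\ref{val}).

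The criterion concerns all pairs at once, and it is false for a single pair (\ref{uhf}). It is true for single pairs, and in every cardinality, over serial rings and Pr\"ufer domains (\ref{serial}). Also without any restriction on cardinality, every almost dual pair is dual if the Krull--Gabriel dimension is at most $1$, or at most $2$ for an artin algebra (\ref{kg1}, \ref{artin}). One might then expect countability to be unnecessary in \ref{main}, but we show that the theorem fails for a ring of cardinality $\aleph_1$ and Krull--Gabriel dimension $2$ (\ref{aleph1}), and for an algebra of countable dimension over any uncountable field (\ref{kron}).

\vspace{4pt}

The description of the classes $\cP$ by torsion theories, which we use throughout, is due to Burke \cite{Bur}; the corresponding duality of infinitary sentences is due to Prest, Rothmaler and Ziegler \cite{PRZ}. Bird and Williamson \cite{BW} have carried the link between duality pairs and definability over to triangulated categories. The parallel problem for cotorsion pairs, whether pure-injective cogenerators can be replaced by duals, is raised in \cite{HHL}. Our proof for countable rings adapts two classical arguments: the omitting types construction, in the form given by Makkai and Reyes \cite{MR}, and Mycielski's construction of perfect independent sets \cite{Myc}.

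\section{Almost dual pairs and the functor category}\label{secfun}

We collect some standard facts, for which see \cite[Chapters 11, 12 and 18]{PreNBK}, \cite{Her} and \cite{Kra}. All torsion classes will be hereditary.

The category $(R\mbox{-mod},{\bf Ab})$ is locally coherent. The functor $\epsilon:N\mapsto(N\otimes_R-)$ preserves products and identifies the pure-injective right modules with its injective objects. Let $\cD$ be a definable subcategory of $\mbox{Mod-}R$. We write $\cG=\cG_\cD$ for the localisation of the functor category at the torsion class generated by the finitely presented $X$ with $\Hom(X,\epsilon N)=0$ for all $N\in\cD$. Then $\cG$ is locally coherent and its injectives are the $\epsilon N$ with $N\in\Pinj(\cD)$. Its abelian subcategory $\cC=\cC_\cD$ of finitely presented objects is a Serre quotient of the category of finitely presented functors.

Let $U\in\cC$ be the image of the forgetful functor. The lattice of pp formulas $\phi$ in one free variable, taken modulo equivalence on $\cD$, is anti-isomorphic to the lattice of finitely generated subobjects $Y_\phi$ of $U$, in such a way that $\phi(N)=\Hom(U/Y_\phi,\epsilon N)$.

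Let $\cD^{\rm d}=\{M:M^\ast\in\cD\}$ be the dual definable category. Evaluation at $M\in\cD^{\rm d}$ is an exact, colimit-preserving functor $F\mapsto F(M)$ on $\cG$, with $U(M)=M$ and
\begin{equation}\label{adj}
\Hom(F,\epsilon M^\ast)\simeq F(M)^\ast .
\end{equation}
Every exact functor $\cC\to{\bf Ab}$ is evaluation at some $M\in\cD^{\rm d}$. We say that $M$ {\bf kills} $F$ if $F(M)=0$. The objects killed by $M$ form a torsion class, $\cT_M$.

If $(\cS,\cP)$ is an almost dual pair with $\cP\subseteq\cD$ then its {\bf torsion class} is
$$\cT=\{F\in\cG:\Hom(F,\epsilon N)=0\mbox{ for all }N\in\Pinj(\cP)\}.$$
The $\cT$-torsionfree injectives are exactly the $\epsilon N$ with $N\in\Pinj(\cP)$, and every torsion class in $\cG$ arises in this way. By (\ref{adj}), the torsion class belonging to $\Prod(\cS^\ast)$ is $\bigcap_{M\in\cS}\cT_M$, so we have the following.

\begin{lemma}\label{crit} With this notation, $\cS=\{M\in\cD^{\rm d}:\cT\subseteq\cT_M\}$. The pair $(\cS,\cP)$ is dual iff for every $F\notin\cT$ there is $M\in\cS$ with $F(M)\neq0$.
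\end{lemma}

The first case of the next lemma is contained in \cite[3.5]{MP}.

\begin{lemma}\label{indec} Let $(\cS,\cP)$ be an almost dual pair. If it is a dual pair, or if $\cP$ contains no superdecomposable pure-injective, then $\Pinj(\cP)$ is cogenerated by indecomposables.
\end{lemma}
\begin{proof} The conclusion means that every $F\notin\cT$ has a nonzero map to an indecomposable torsionfree injective.

In the first case choose $M\in\cS$ and $0\neq x\in F(M)$. By Zorn's Lemma there is $Y\leq F$ maximal with $x\notin Y(M)$. Since evaluation preserves finite intersections, $F/Y$ is uniform. No nonzero subobject of $F/Y$ is killed by $M$, so $F/Y$ is torsionfree, and its injective hull will do.

In the second case take a nonzero torsionfree quotient of $F$ and project it to an indecomposable summand of its injective hull.
\end{proof}

\begin{lemma}\label{gen} Suppose that every nonzero object of $\cG$ has a nonzero subobject in a class $\cX$. Then every torsion class $\cT$ is generated by $\cT\cap\cX$.
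\end{lemma}
\begin{proof} Let $\cT'$ be generated by $\cT\cap\cX$. If $F\in\cT$ then $F$ modulo its $\cT'$-torsion subobject contains no nonzero member of $\cX$, so is zero.
\end{proof}

\section{Torsion theories over countable rings}\label{seccount}

In this section and the next $R$ is countable and $\cD$ is a definable subcategory of $\mbox{Mod-}R$. We replace $\cC$ by a skeleton, which has countably many objects and morphisms. A finitely generated object of $\cG$ therefore has only countably many finitely generated subobjects. A torsion class is {\bf countably generated} if it is generated by countably many finitely generated objects.

We begin with the additive form of \cite[6.2.4]{MR} (see also \cite{DR}).

\begin{prop}\label{omit} Let $\cT$ be a countably generated torsion class in $\cG$ and let $F\notin\cT$. Then there is a countable $M\in\cD^{\rm d}$ with $\cT\subseteq\cT_M$ and $F(M)\neq0$. Hence an almost dual pair whose torsion class is countably generated is a dual pair.
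\end{prop}
\begin{proof} Let $\cT$ be generated by the objects $Z_k/Y_k$, $k\in\omega$, with $Z_k\in\cC$. By a cover we mean an epimorphism in $\cC$ or one of the inclusions $Y_k\to Z_k$. There are countably many covers and each has its cokernel in $\cT$.

Choose a torsionfree injective $E$ and maps $X_0\to F\to E$, with $X_0\in\cC$, whose composite is nonzero. We construct a sequence $X_0\leftarrow X_1\leftarrow\cdots$ in $\cC$ such that every composite $X_m\to E$ is nonzero and the following requirements are met: for each $n$, each cover $c:Z'\to Z$ and each $u:X_n\to Z$, some composite $X_m\to X_n\to Z$ factors through $c$.

Each $X_n$ gives rise to countably many requirements, so it is enough to meet one of them at each step. Suppose that $X_m$ has been constructed and that $u$ and $c$ are given, with $n\leq m$. Let $Q\to X_m$ be the pullback of $c$ along $X_m\to Z$. Its cokernel embeds in that of $c$, so has no nonzero map to $E$. Therefore $Q\to X_m\to E$ is nonzero, and we can choose $X_{m+1}\in\cC$ with a map to $Q$ such that $X_{m+1}\to E$ is nonzero.

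The functor $\varinjlim_n\Hom(X_n,-)$ on $\cG$ is left exact and commutes with direct limits. By construction it takes covers to surjections. So it is exact on $\cC$, hence is evaluation at some $M\in\cD^{\rm d}$, and $M$ kills each $Z_k/Y_k$. The map $X_0\to F$ gives a nonzero element of $F(M)$, and $M=\varinjlim_n\Hom(X_n,U)$ is countable. The last statement follows by \ref{crit}.
\end{proof}

We next show what happens when torsion classes are not countably generated. For $X\in\cC$ let $\Sub(X)$ be the set of all subobjects of $X$ in $\cG$. Identifying each subobject with the set of finitely generated subobjects that it contains makes $\Sub(X)$ a closed subset of a countable power of $\{0,1\}$. Thus it is a compact metrisable space with a basis of clopen sets, and $X$ is an isolated point of it. For $y\in\Sub(X)$ let $E_y$ be the injective hull of $X/y$. Write $y'\perp y$ if $\Hom(X/y',E_y)=0$. For $C\subseteq\Sub(X)$ let $Y_C$ be the intersection of the members of $C$.

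The construction below follows the pattern of \cite{Myc}; for the passage from uncountable to perfect sets with a $G_\delta$ relation, compare \cite{Kub}. We need more than pairwise orthogonality, however, since $X/Y_C$ only embeds in an infinite product of the $X/y$.

\begin{prop}\label{cantor} Suppose that there is a strictly increasing or strictly decreasing sequence $(\cT_\alpha)_{\alpha<\omega_1}$ of torsion classes in $\cG$. Then there are $X\in\cC$ and a set $\Delta\subseteq\Sub(X)\setminus\{X\}$, homeomorphic to the Cantor set, such that $Y_C\perp y$ whenever $C$ is clopen in $\Delta$ and $y\in\Delta\setminus C$.
\end{prop}
\begin{proof} For each $\alpha$ choose a nonzero finitely generated object which lies in the larger of $\cT_\alpha$, $\cT_{\alpha+1}$ and is torsionfree for the smaller. After passing to an uncountable subsequence, these objects have the form $X/y_\alpha$ for a single $X\in\cC$. Either $y_\alpha\perp y_\beta$ for all $\alpha<\beta$, or $y_\alpha\perp y_\beta$ for all $\alpha>\beta$. In particular the $y_\alpha$ are distinct.

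Let $\Omega$ be the set of points of $\Sub(X)$ every neighbourhood of which contains uncountably many $y_\alpha$. It is closed, it omits $X$, it contains all but countably many $y_\alpha$, and it has no isolated point. Every nonempty open subset of $\Omega$ contains $y_\alpha$ for arbitrarily large $\alpha$. So in both cases the relation $\perp$ is dense in $\Omega\times\Omega$.

By a span we mean a pair of maps $u,v:Z\to X$ in $\cC$. Say that it {\bf links} $y'$ to $y$ if $u^{-1}(y')\leq v^{-1}(y)\neq Z$. We claim that $y'\perp y$ iff no span links $y'$ to $y$. Indeed, a link gives a nonzero map from the subobject $Z/u^{-1}(y')$ of $X/y'$ to $X/y$, and this extends to a nonzero map $X/y'\to E_y$. Conversely let $f:X\to E_y$ be nonzero with $f(y')=0$, and form the pullback of $f$ and the canonical map $X\to E_y$. Since $f(X)$ meets $X/y$, the image of the second projection is not contained in $y$. So the two projections, restricted to a suitable finitely generated subobject of the pullback, form a link.

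A span fails to link $y'$ to $y$ iff either $v(Z)\leq y$, or there is a finitely generated $Z_0\leq Z$ with $u(Z_0)\leq y'$ and $v(Z_0)\not\leq y$. This has the following consequence.

\vspace{4pt}
\noindent $(\dagger)$ If a span does not link $y'$ to $y$, then there are a finitely generated $w\leq y'$ and a neighbourhood $O$ of $y$ such that it links no subobject containing $w$ to any member of $O$.
\vspace{4pt}

List the spans as $\rho_1,\rho_2,\dots$. By $(\dagger)$ the relation $\perp$ is a $G_\delta$ set. By Baire's theorem the tuples whose distinct coordinates are orthogonal, in both orders, are therefore dense in each finite power of $\Omega$.

We construct nonempty clopen sets $\Omega_s\subseteq\Omega$, for finite binary sequences $s$, starting from $\Omega_\emptyset=\Omega$. At stage $n\geq1$ first split each set of the previous stage into two nonempty clopen sets, to obtain disjoint sets $\Omega'_s$, $s\in2^n$. Choose $z_s\in\Omega'_s$ with $z_t\perp z_s$ for all $t\neq s$. Put $z'_s=\bigcap_{t\neq s}z_t$. Since $X/z'_s$ embeds in the finite direct sum of the $X/z_t$, $t\neq s$, we have $z'_s\perp z_s$. By $(\dagger)$ there are a finitely generated $w_s\leq z'_s$ and a neighbourhood $O_s$ of $z_s$ such that none of $\rho_1,\dots,\rho_n$ links a subobject containing $w_s$ to a member of $O_s$. Now let $\Omega_s\subseteq\Omega'_s\cap O_s$ be a clopen neighbourhood of $z_s$ in $\Omega$, of diameter at most $2^{-n}$, all of whose members contain $w_t$ for every $t\in2^n\setminus\{s\}$.

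Then $\Delta=\bigcap_n\bigcup_{s\in2^n}\Omega_s$ is a Cantor set. Let $C$ be clopen in $\Delta$, let $y\in\Delta\setminus C$ and fix $i$. Choose $n\geq i$ so large that the set $\Omega_s$, $s\in2^n$, which contains $y$ is disjoint from $C$. Every member of $C$ contains $w_s$, so $Y_C\geq w_s$, while $y\in O_s$. Thus $\rho_i$ does not link $Y_C$ to $y$. As $i$ was arbitrary, $Y_C\perp y$.
\end{proof}

\section{Dual pairs and definability}\label{secmain}

Here is the main theorem. Taking $\cD=\mbox{Mod-}R$ gives the statement in the introduction.

\begin{theorem}\label{main} Let $R$ be a countable ring and let $\cD$ be a definable subcategory of ${\rm Mod}\mbox{-}R$. Then the following are equivalent:

\noindent (i) every almost dual pair $(\cS,\cP)$ with $\cP\subseteq\cD$ is a dual pair;

\noindent (ii) for every such almost dual pair, $\Pinj(\cP)$ is cogenerated by indecomposables;

\noindent (iii) every independent set of indecomposable pure-injectives in $\cD$ is countable;

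\noindent (iv) every torsion class in $\cG_\cD$ is countably generated;

\noindent (v) for every such almost dual pair there is a countable $M\in\cS$ with $\Pinj(\cP)=\Prod(M^\ast)$;

\noindent (vi) fewer than $2^{2^{\aleph_0}}$ classes $\cS$ occur in such almost dual pairs.

\noindent These conditions hold if $\cD$ contains no superdecomposable pure-injective.
\end{theorem}
\begin{proof} We have (iv)$\Rightarrow$(i) by \ref{omit} and (i)$\Rightarrow$(ii) by \ref{indec}. Also (v)$\Rightarrow$(vi), because $\Pinj(\cP)$ determines $\cS$ and there are at most $2^{\aleph_0}$ countable modules. Let $(\ast)$ be the condition that $\cG$ has no strictly increasing and no strictly decreasing $\omega_1$-sequence of torsion classes. It is enough to show that $(\ast)$ implies (iii), (iv) and (v), and that if $(\ast)$ fails then so do (ii), (iii) and (vi). The last statement will then follow from \ref{indec}.

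Assume $(\ast)$. A torsion class which is not countably generated would contain a strictly increasing $\omega_1$-sequence of countably generated ones, so (iv) holds. An independent set $\{N_\alpha:\alpha<\omega_1\}$ would give a strictly increasing sequence of classes $\Prod\{N_\beta:\beta<\alpha\}$, hence a strictly decreasing sequence of torsion classes, so (iii) holds.

For (v), let $\cT$ be the torsion class of the pair and suppose that $\cT_M\neq\cT$ for every countable $M\in\cS$. We define countable modules $M_\alpha\in\cS$, $\alpha<\omega_1$, recursively. The module $M_{<\alpha}=\bigoplus_{\beta<\alpha}M_\beta$ kills some $F\notin\cT$, and by (iv) and \ref{omit} we can choose $M_\alpha$ with $F(M_\alpha)\neq0$. The classes $\cT_{M_{<\alpha}}$ strictly decrease, contrary to $(\ast)$. So $\cT=\cT_M$ for some countable $M\in\cS$, which is (v).

Now assume that $(\ast)$ fails and take $X$ and $\Delta$ as in \ref{cantor}. For $F\in\cG$ put
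$$\supp(F)=\{y\in\Delta:\Hom(F,E_y)\neq0\}.$$
Since the $E_y$ are injective, $\supp(F)=\supp(F')\cup\supp(F/F')$ for $F'\leq F$, and the support of a sum of subobjects is the union of their supports. By \ref{cantor}, $\supp(X/Y_C)=C$ for every clopen $C\subseteq\Delta$.

Let $\cT$ consist of the objects all of whose finitely generated subobjects have countable support. Every subobject of a finitely generated object is a countable sum of finitely generated ones, so $\cT$ is closed under extensions. It is clearly closed under subobjects, quotients and direct sums, so it is a torsion class. It does not contain $X/Y_\Delta$.

If (ii) held there would be an indecomposable $\cT$-torsionfree injective $E$ and a nonzero $f:X\to E$ with $f(Y_\Delta)=0$. Let $C$ be clopen with complement $C'$. Since $Y_C/Y_\Delta$ embeds in $X/Y_{C'}$, the support of $f(Y_C)$ lies in $C'$. Similarly that of $f(Y_{C'})$ lies in $C$. So $f(Y_C)\cap f(Y_{C'})$ has empty support, hence is torsion, hence is zero. As $E$ is uniform, $f$ vanishes on $Y_C$ or on $Y_{C'}$, and therefore $\supp(f(X))$ is contained in $C$ or in $C'$. This holds for every $C$, so $\supp(f(X))$ has at most one point. But then $f(X)$ is a nonzero torsion subobject of $E$, a contradiction. Thus (ii) fails.

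For $y\in\Delta$, the countably many objects $X/Y_C$ with $C$ clopen and $y\notin C$ generate a torsion class for which $E_y$ is torsionfree. By \ref{omit} there is $M_y\in\cD^{\rm d}$ which kills all of them but does not kill $X/y$. It kills $X/z$ for every other $z\in\Delta$, since $X/z$ is a quotient of one of these $X/Y_C$. Given any $B\subseteq\Delta$, let $(\cS_B,\cP_B)$ be an almost dual pair whose torsion class is generated by the $X/z$ with $z\in B$. Then $M_y\in\cS_B$ iff $y\notin B$. So the $\cS_B$ are distinct and (vi) fails.

Finally, by \ref{indec} there is an indecomposable $N_y\in\Prod(M_y^\ast)$ with $\Hom(X/y,\epsilon N_y)\neq0$. By (\ref{adj}), $\Hom(X/y,\epsilon N_z)=0$ for $z\neq y$. So $\{N_y:y\in\Delta\}$ is an uncountable independent set and (iii) fails.
\end{proof}

In terms of Burke's full support topology, (iii) says that the indecomposable pure-injectives in $\cD$ contain no uncountable discrete subspace. Combining \ref{main} with \ref{MPthm}, we can remove the hypothesis of duality from the latter.

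\begin{cor}\label{def} Suppose that $R$ and $\cD$ satisfy the conditions of \ref{main} and that $(\cS,\cP)$ is an almost dual pair with $\cP\subseteq\cD$. Then $\cP^+=\Prod(\cS^\ast)^+$ and the following are equivalent:

\noindent (i) $\cS$ is closed under products;

\noindent (ii) $\cS$ is definable;

\noindent (iii) $\cP^+$ is definable;

\noindent (iv) $\cP^\ast\subseteq\cS$.
\end{cor}

Every pure-injective is a direct summand of a dual. The theorem tells us when it is enough to take a power instead.

\begin{cor}\label{power} Let $R$ be countable. Then $\cD$ satisfies the conditions of \ref{main} iff for every $N\in\Pinj(\cD)$ some power $N^I$, with $I\neq\emptyset$, is isomorphic to the dual of a module.
\end{cor}
\begin{proof} If $\Prod(N)=\Prod(M^\ast)$ then, for a large infinite set $I$, each of $N^I$ and $(M^\ast)^I=(M^{(I)})^\ast$ is a direct summand of the other. Each is isomorphic to its own countable power, so by Eilenberg's swindle both are isomorphic to their direct sum. Conversely, if $N\in\Pinj(\cP)$ and $N^I\simeq M^\ast$ then $M\in\cS$ and $N\in\Prod(\cS^\ast)$.
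\end{proof}

The conditions of \ref{main} are strictly weaker than the absence of superdecomposables.

\begin{example}\label{val} Let $R$ be a countable commutative valuation domain with valuation $v$ and value group ${\mathbb Q}$. It has a superdecomposable pure-injective \cite{PunVal}. We check that it satisfies \ref{main}(iii).

We use two facts from \cite{EH}: every pp formula in one variable is a finite sum of formulas $r|x\wedge xs=0$, and the pp-definable subgroups of an indecomposable pure-injective $N$ form a chain. So an element of $N$ satisfies such a sum iff it satisfies one of its terms. The pp-type of a nonzero $x\in N$, and with it $N$, is therefore determined by the interval
$$I(x)=\{v(s):xs\neq0\}\cup\{-v(r):x\in Nr\}\subseteq{\mathbb Q}.$$
If $xr\neq0$ then $I(xr)=I(x)-v(r)$; for the negative part, note that $xr\in Ntr$ iff $x\in Nt+{\rm ann}_N(r)$, iff $x\in Nt$. So every rational translate of $I(x)$ which contains $0$ occurs in $N$.

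Let $\cN$ be an uncountable set of non-isomorphic indecomposable pure-injectives. Choose $0\neq x_N\in N$ for each $N\in\cN$ and let $p_N$ be its pp-type. It suffices to find $N$ such that $p_N$ is an intersection of pp-types realised in other members of $\cN$. For then $p_N$ is realised in a product of these, and its hull $N$ is a direct summand of that product.

Suppose that uncountably many $I(x_N)$ have the same positive part, or the same negative part. Their pp-types form a chain. If each $p$ in this chain omitted a formula $\phi_p$ belonging to all larger members, then $p\mapsto\phi_p$ would be injective, which is impossible. So some $p$ is the intersection of the larger members.

Otherwise uncountably many $I(x_N)$ are bounded with both endpoints irrational. The length of one of these, say of $I(x_N)=(b,a)\cap{\mathbb Q}$, is the limit of a sequence of lengths of others. Translating those others, we find elements $x_k$ in members of $\cN\setminus\{N\}$ whose intervals have endpoints $b_k<b$ and $a_k<a$, with $b_k\to b$ and $a_k\to a$. Now $x_N$ satisfies $r|x\wedge xs=0$ iff $-v(r)>b$ and $v(s)>a$, and similarly for $x_k$. So each formula in $p_N$ is satisfied by every $x_k$, and each formula outside $p_N$ by only finitely many $x_k$. Thus $p_N$ is the intersection of the pp-types of the $x_k$.
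\end{example}

The next example shows that (ii)$\Rightarrow$(i) of \ref{main} cannot be proved one pair at a time.

\begin{example}\label{uhf} Let $K$ be a countable field and let $R$ be the union of the matrix rings $R_n=M_{2^n}(K)$ under the diagonal embeddings. Let $E$ be the injective hull of a simple right module. We claim that $(0,\Prod(E))$ is an almost dual pair. It is not dual, although $E$ is indecomposable.

Let $M$ be a left module and $0\neq m\in M$. Suppose that $f\in R_n$ is an idempotent of rank one with $fm\neq0$. The ring $fR_{n+1}f\simeq M_2(K)$ has at least three minimal left ideals, and at most one of them annihilates $m$. So it has rank one idempotents $g,g'$, neither annihilating $m$, with $(1-g)R+(1-g')R=R$. Starting from $f=1$ we obtain a binary tree of idempotents. Each branch $(f_n)_n$ gives a maximal right ideal $I=\bigcup_n(1-f_n)R$ with $m\notin IM$, and different branches give different ideals. Hence $\Hom(R/I,M^\ast)\simeq(M/IM)^\ast$ is nonzero for $2^{\aleph_0}$ maximal right ideals $I$. A simple module, being countable, accounts for only countably many of these. So $M^\ast$ has non-isomorphic simple submodules and cannot lie in $\Prod(E)$.
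\end{example}

\section{Rings of arbitrary cardinality}\label{secany}

Now let $R$ be any ring. In place of \ref{omit} we use duality over endomorphism rings (cf.~\cite[\S3]{MP}) to construct modules. Recall that a module satisfies AB5$^\ast$ if $\bigcap_i(H+H_i)=H+\bigcap_iH_i$ for every submodule $H$ and every downward directed family of submodules $H_i$. Uniserial modules and artinian modules have this property.

\begin{prop}\label{ab5} Let $N$ be an indecomposable pure-injective with endomorphism ring $\Gamma$. Suppose that $1\in R$ is a sum of orthogonal idempotents $e_j$ such that each $\Gamma$-module $Ne_j$ satisfies AB5$^\ast$. Then $\Prod(N)=\Prod(M^\ast)$ for some module $M$.
\end{prop}
\begin{proof} We work in the whole functor category. The ring $\Gamma$ is local; let $I$ be the injective hull of its simple module. The functor $B(F)=\Hom_\Gamma(\Hom(F,\epsilon N),I)$ is exact, and it vanishes exactly on the torsion class $\cT$ belonging to $\Prod(N)$. On $\cC$ it is evaluation at a module $M$. So there are natural maps $\theta_F:F(M)\to B(F)$, which are bijective for $F\in\cC$.

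Put $U_j=(Re_j,-)$ and let $Y\leq U_j$ be the directed union of its finitely generated subobjects $Y_i$. Set $H_i=\Hom(U_j/Y_i,\epsilon N)\leq Ne_j$. Then $\theta_{U_j/Y}$ is the map
$$\varinjlim\nolimits_i\Hom_\Gamma(H_i,I)\longrightarrow\Hom_\Gamma(\textstyle\bigcap_iH_i,I),$$
which is surjective. An element of its kernel is represented by some $x:Ne_j\to I$ which vanishes on $\bigcap_iH_i$. By AB5$^\ast$ the submodules $x(H_i)$ of $I$ have zero intersection. Since $I$ has a simple essential socle, one of them is zero. So $\theta$ is bijective on quotients of $U_j$ and hence, by exactness, on subquotients of $U_j$.

Every representable functor embeds in a finite power of $U=\bigoplus_jU_j$, so every nonzero functor contains a nonzero subquotient of some $U_j$. By \ref{gen}, $\cT_M=\cT$.
\end{proof}

\begin{cor}\label{serial} Let $R$ be a serial ring or a Pr\"ufer domain. An almost dual pair $(\cS,\cP)$ over $R$ is dual iff $\Pinj(\cP)$ is cogenerated by indecomposables.
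\end{cor}
\begin{proof} One direction is \ref{indec}. For the other, let $N\in\Pinj(\cP)$ be indecomposable and write $1$ as a sum of primitive orthogonal idempotents $e_j$. The pp-definable subgroups of $Ne_j$ form a chain (\cite{EH}, see also \cite[Chapter 11]{PunBk}). Each cyclic $\End(N)$-submodule is an intersection of pp-definable subgroups, so $Ne_j$ is uniserial over $\End(N)$. By \ref{ab5}, $N\in\Prod(\cS^\ast)$.
\end{proof}

An abelian category has {\bf Krull--Gabriel dimension} at most $0$ if all its objects have finite length, and at most $n+1$ if its quotient by the objects of finite length has dimension at most $n$. The dimension of $\cD$ is that of $\cC_\cD$, and the dimension of $R$ is that of $\mbox{Mod-}R$. It does not increase on passing to a Serre quotient. If it is finite then $\cD$ contains no superdecomposable pure-injective (\cite[\S7]{Zie}, see \cite[\S\S7.3, 13.2]{PreNBK}).

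\begin{theorem}\label{kg1} If $\cD$ has Krull--Gabriel dimension at most $1$ then every almost dual pair $(\cS,\cP)$ with $\cP\subseteq\cD$ is a dual pair.
\end{theorem}
\begin{proof} We may assume that $\cD$ is the definable category generated by $\cP$, so that the torsion class $\cT$ contains no nonzero object of $\cC$. In this proof an object is called finite if it lies in $\cC$ and has finite length. Call $X\in\cC$ critical if it becomes simple modulo the finite objects. Every object of $\cC$ has a finite filtration with finite or critical factors.

For critical $X$ let $tX$ be the sum of its finite subobjects and put $\overline X=X/tX$, which is nonzero. A subobject $X'\leq X$ which is not contained in $tX$ is finitely generated, with $X/X'$ finite. It follows that $\overline X$ is uniform and that its proper quotients are finite. It has no nonzero finite subobject $X'/tX$, for then $tX$ would be finitely generated, hence finite, and so would $X$ be. From the filtrations we see that every nonzero object of $\cG$ contains either a nonzero finite object or some $\overline X$.

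If $\overline X\in\cT$ then its proper quotients are zero, so it is a simple object which is not finite. Let $\cW$ be a set of representatives of these simple objects. By \ref{gen}, $\cW$ generates $\cT$.

Let $F\notin\cT$. It has a nonzero torsionfree subquotient $F_0$ which is finite or of the form $\overline X$. Since $(\cD^{\rm d},\cD)$ is a dual pair, there is $H\in\cD^{\rm d}$ with $F_0(H)\neq0$. We shall cut $H$ down to a module which kills $\cW$ but not $F_0$.

For $W\in\cW$ let $E_W$ be its injective hull and $\Gamma=\End(E_W)$. The radical of the local ring $\Gamma$ consists of the maps which vanish on $W$. So $W(H)$ is a semisimple $\Gamma$-submodule of $E_W(H)$. Let $I_W$ be its injective hull over $\Gamma$ and extend the inclusion $W(H)\to I_W$ to a $\Gamma$-map $\rho:E_W(H)\to I_W$. Define an exact functor $B_W$ on $\cG$, and natural maps $\eta_W:G(H)\to B_W(G)$, by
$$B_W(G)=\Hom_\Gamma(\Hom(G,E_W),I_W),\qquad \eta_W(x)(f)=\rho(f(H)(x)).$$
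Since $\Hom(W,E_W)\simeq\Gamma/{\rm rad}\,\Gamma$, we have $B_W(W)={\rm soc}(I_W)=W(H)$, and $\eta_W$ is bijective at $W$. Note also that $B_W$ vanishes on finite objects and on each $tX$.

Let $H'\in\cD^{\rm d}$ be the module with $X(H')=\prod_{W}B_W(X)$ for $X\in\cC$. We claim that $\eta=(\eta_W)_W:X(H)\to X(H')$ is surjective for all $X\in\cC$. Both functors are exact, so we may assume that $X$ is critical and that $B_W(X)\neq0$ for some $W$. A nonzero map $X\to E_W$ embeds $\overline X$ in $E_W$. Hence $W$ is the socle of $\overline X$, say $W=X'/tX$, and no other member of $\cW$ contributes. As $X/X'$ is finite, $X(H')\simeq B_W(X')\simeq B_W(W)$. The claim follows because $X'(H)\to W(H)\simeq B_W(W)$ is surjective.

The kernel of $\eta$ is therefore exact on $\cC$, so is evaluation at some $M\in\cD^{\rm d}$. Taking direct limits gives exact sequences $0\to G(M)\to G(H)\to G(H')\to0$ for all $G\in\cG$. For critical $X$ we have $\overline X(H')=X(H')$. By the previous paragraph, the map $W(H)\to W(H')$ is thus bijective for $W\in\cW$, while $F_0(H')=0$ since $F_0$ contains no member of $\cW$. So $M\in\cS$ and $F_0(M)\neq0$. Hence $F(M)\neq0$ and \ref{crit} applies.
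\end{proof}

\begin{cor}\label{artin} Over an artin algebra of Krull--Gabriel dimension at most $2$, every almost dual pair is dual.
\end{cor}
\begin{proof} By \ref{indec} it is enough to treat $\cP=\Prod(N)$ with $N$ indecomposable pure-injective. If $N$ has finite length then \ref{ab5} applies. Otherwise $\epsilon N$ contains no finitely presented simple functor, because over an artin algebra the injective hulls of these come from modules of finite length. So the definable category generated by $N$ has dimension at most $1$, and \ref{kg1} applies.
\end{proof}

This includes all tame hereditary artin algebras, which have dimension $2$ by \cite{Gei}. In the situations of \ref{kg1} and \ref{artin} the conclusions of \ref{def} again follow.

\section{Uncountable counterexamples}\label{secex}

The rings in this section have no superdecomposable pure-injectives, so by \ref{indec} they satisfy \ref{main}(ii). The first shows that the bound on the cardinality in \ref{main} and the bound on the dimension in \ref{kg1} are both best possible. It rests on an observation which goes back to Sierpi\'nski: the set $\omega\times\omega_1$ is not the union of a set with finite rows and a set with finite columns. Linear operators are written on the right.

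\begin{theorem}\label{aleph1} There are a ring $R$, of cardinality $\aleph_1$ and Krull--Gabriel dimension $2$, and an indecomposable injective right module $E$ such that $(0,\Prod(E))$ is an almost dual pair. In particular this pair is not dual, and its first class is definable while $\Prod(E)^+$ is not.
\end{theorem}
\begin{proof} Let $K$ be a countable field and let $V$ have a basis consisting of $\sigma$ and vectors $a_i$, $i\in\omega\times\omega_1$. Let $J$ be the set of operators on $V$ which annihilate $\sigma$ and all but finitely many $a_i$. For $n\in\omega$ and $\alpha\in\omega_1$ define idempotent operators $p_n$ and $q_\alpha$ by
$$a_{n\beta}\,p_n=a_{n\beta}\quad(\beta\in\omega_1),\qquad a_{k\alpha}\,q_\alpha=a_{k\alpha}-\sigma\quad(k\in\omega),$$
all other basis vectors being sent to $0$. The product of two different ones lies in $J$. So the span $R$ of $1$, $J$, the $p_n$ and the $q_\alpha$ is a ring of cardinality $\aleph_1$, in which $J$ is an ideal. Let $e\in J$ fix $a_{00}$ and annihilate the other basis vectors. Then $J=ReR$ and $eR\simeq V$.

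Let $E$ be the injective hull of the simple module $K\sigma$ and suppose that $M^\ast\in\Prod(E)$. Then $M^\ast$ is injective, so $M$ is flat. For every simple module $T\not\simeq K\sigma$ we have $(T\otimes M)^\ast\simeq\Hom(T,M^\ast)=0$. Applying this to the simple modules $p_nR/p_nJ$ and $q_\alpha R/q_\alpha J$ gives $p_nM\subseteq JM$ and $q_\alpha M\subseteq JM$. Applying it to $V/K\sigma$, and using flatness, gives $K\sigma\otimes M\simeq V\otimes M$.

Let $m\in M$. For each $n$, the element $a_{n\alpha}\otimes m=a_{n\alpha}\otimes p_nm$ of $V\otimes M$ is zero for all but finitely many $\alpha$. So there is $\alpha$ such that $a_{n\alpha}\otimes m=0$ for every $n$. For this $\alpha$, the element $(a_{n\alpha}-\sigma)\otimes m=(a_{n\alpha}-\sigma)\otimes q_\alpha m$ is zero for all but finitely many $n$. Hence $\sigma\otimes m=0$. Therefore $K\sigma\otimes M=0$ and $eM\simeq V\otimes M=0$. It follows that $M$ is annihilated by $J$, hence by the $p_n$ and $q_\alpha$. These span the annihilator of $\sigma$, so $M\simeq K\sigma\otimes M=0$. Thus $(0,\Prod(E))$ is an almost dual pair, and the last statement follows by \ref{MPthm}.

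It remains to find the dimension. Take finite sets $A\subseteq\omega$ and $B\subseteq\omega_1$ containing $0$. Let $V_0$ be spanned by $\sigma$ and the $a_i$ with $i\in A\times B$. Let $J_0$ consist of the operators with image in $V_0$ which annihilate $\sigma$ and all $a_i$ with $i\notin A\times B$. Let $R_0$ be spanned by $1$, $J_0$, the $p_n$ with $n\in A$ and the $q_\alpha$ with $\alpha\in B$. The ring $R$ is the directed union of these subalgebras.

Redefining these $p_n$ and $q_\alpha$ to be zero on $V_0$ changes them by elements of $J_0$, and turns them into orthogonal idempotents which annihilate $J_0$ on both sides. So $R_0\simeq K^A\times K^B\times(K1+J_0)$. The last factor is the algebra of all operators on $V_0$ which preserve $K\sigma$, and this is Morita equivalent to the triangular $2\times2$ matrices. So every $R_0$-module is a direct sum of indecomposables, and the only indecomposables not annihilated by $e$ are $V_0$ and $V_0/K\sigma$, on each of which $e$ has rank one. Hence a chain of pp formulas below $xe=x$ has length at most $2$ over $R_0$. The same then holds over $R$, since a finite chain is defined over some $R_0$.

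Thus the functor $(Re,-)$ has finite length. The quotient by the Serre subcategory that it generates is the category $\cC$ of $\mbox{Mod-}R/J$. The ring $R/J$ is commutative and von Neumann regular, and its lattice of finitely generated ideals is the algebra of finite and cofinite subsets of a set, so it has dimension $1$. Therefore $R$ has dimension at most $2$, and equality holds by \ref{kg1}.
\end{proof}

Nor is it enough in \ref{main} to assume countable dimension over a field.

\begin{theorem}\label{kron} For every field $K$ there is a $K$-algebra $R$ of countable dimension, with no superdecomposable pure-injective right module, such that every almost dual pair over $R$ is dual iff $K$ is countable.
\end{theorem}
\begin{proof} Let $A$ be the Kronecker algebra, with arrows $\alpha,\beta$ and with idempotent $e_1$ at their source. Its indecomposable preinjective module $I_r$ has a basis $x_{r,0},\dots,x_{r,r}$, $y_{r,0},\dots,y_{r,r-1}$ with $x_{r,i}\alpha=y_{r,i-1}$ and $x_{r,i}\beta=y_{r,i}$, where $y_{r,-1}=y_{r,r}=0$. For $r\geq1$ the vectors $\sigma=x_{r,r}$ and $\tau=y_{r,r-1}$ span a simple regular module $L$. We recall that the finite-dimensional indecomposables $Y$ with $\Hom(L,Y)\neq0$ are those in the sequence
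\begin{equation}\label{chain}
L=L[1]\to L[2]\to\cdots\to I_2\to I_1\to I_0,
\end{equation}
where the $L[m]$ form the tube of $L$. Each of these Hom spaces is one-dimensional, and a map from $L$ to any term factors through every nonzero map from $L$ to an earlier term.

Let $V$ be the sum of the $I_r$, $r\geq1$, amalgamated over $L$, and put $V_n=I_1+\dots+I_n$. Let $J_n$ consist of the linear maps $V\to V_n$ which vanish on every $I_r$ with $r>n$. Put $R_n=A+J_n\subseteq\End_K(V)$, $J=\bigcup_nJ_n$ and $R=A+J$. Let $e\in J_1$ fix $x_{1,0}$ and annihilate the other basis vectors. Then $J=ReR$, $R/J\simeq A$ and $eR\simeq V$.

We first show that the pp formulas below $xe=x$ form a chain. It is enough to do this over each $R_n$. Let $f\in J_n$ fix the basis vectors of $V_n$ other than $\sigma,\tau$ and annihilate the rest. Then $fR_n=J_n$ is an ideal, $fR_nf$ is a full matrix algebra containing $e$, and $eR_n(1-f)\simeq L$. So $R_n$ is Morita equivalent to the one-point extension of $A$ by $L$. Thus an $R_n$-module $Z$ is given by an $A$-module $Y$ and a linear map $\gamma:Ze\to\Hom(L,Y)$.

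Let $Z$ be finite-dimensional and $0\neq z\in Ze$. If $\gamma(z)\neq0$, decompose $Y$ and let $g:L\to Y_0$ be a nonzero component of $\gamma(z)$ with $Y_0$ as early as possible in (\ref{chain}); otherwise take $Y_0=0$ and $g=0$. Let $Z_0$ be the module given by $K\to\Hom(L,Y_0)$, $1\mapsto g$. Since $\Hom(L,Y_0)=Kg$, there are maps of pointed modules in both directions between $(Z,z)$ and $(Z_0,1)$. The pointed modules $(Z_0,1)$ are linearly ordered by the existence of maps. Taking free realisations, we see that any two pp formulas below $xe=x$ are comparable.

So the functor $(Re,-)$ is uniserial. If $N'$ is pure-injective and $N'e\neq0$ then $\epsilon N'$ has a uniform subobject, and $N'$ has an indecomposable summand. If $N'e=0$ then $N'$ is an $A$-module, and $A$ has finite Krull--Gabriel dimension. Hence $R$ has no superdecomposable pure-injective, and for countable $K$ we can apply \ref{main}.

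Now let $K$ be uncountable and let $\cD$ be the definable category generated by $V$. As $Ve$ is one-dimensional, $(Re,-)$ becomes a simple object $S$ of $\cC_\cD$. Let $\epsilon N$ be its injective hull in $\cG_\cD$, so that $Ne\neq0$. We show that $M^\ast e=0$ whenever $M^\ast\in\Prod(N)$. This will prove that the almost dual pair with second class $\Prod(N)$ is not dual.

For $\lambda\in K$ and $n\geq1$ let $\phi_{\lambda,n}$ be the pp formula
$$xe_1=x\ \wedge\ x(\alpha-\lambda\beta)=0\ \wedge\ xJ_n=0 .$$
The space $\phi_{\lambda,n}(V)$ is spanned by the vectors $a_{r,\lambda}=\sum_{i=0}^r\lambda^ix_{r,i}$ with $r>n$. We claim that $\bigcap_n\phi_{\lambda,n}(N)=0$.

If not, there is a nonzero map $h:U\to\epsilon N$ which vanishes on every $Y_{\phi_{\lambda,n}}$. Choose a finitely generated $X'\leq U$ with $h(X')=S$. Then $X''=X'\cap\ker(h)$ is finitely generated, and $X'\cap Y_{\phi_{\lambda,n}}\leq X''<X'$ for all $n$. So there are pp-definable subspaces $W\subsetneq W'$ of $V$ with $W'\subseteq W+\phi_{\lambda,n}(V)$ for all $n$. Take $w\in W'\setminus W$, and take $k$ such that $w\in V_k$ and $W$ is defined by a formula over $R_k$.

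For $r>k+1$ we have $I_r/a_{r,\lambda}A\simeq I_{r-1}$. The resulting map $I_r\to I_{r-1}$ is nonzero on $L$, so after scaling it is the identity on $L$. These maps, with the identity on $V_{k+1}$, define an $A$-endomorphism $\pi$ of $V$. It fixes $V_k$, and $v-v\pi\in\sum_{r>k}I_r$ for all $v$, so it commutes with $J_k$. Therefore $W\pi\subseteq W$. But $\pi$ annihilates $\phi_{\lambda,k+1}(V)$, so $w=w\pi\in W$. This contradiction proves the claim.

Suppose that $M^\ast\in\Prod(N)$ and $0\neq z\in M^\ast e$. There is a homomorphism $g:V\to M^\ast$ with $g(x_{1,0})=z$. Let $\theta\in eR$ be the element with $x_{1,0}\theta=\sigma$. Multiplication by $\theta$ is injective on $Ve$, hence on $M^\ast e$ because $M^\ast\in\cD$. So $g(\sigma)\neq0$, and we can choose $m\in M$ with $g(\sigma)(m)\neq0$.

By the claim, $\bigcap_n\phi_{\lambda,n}(M^\ast)=0$. For any pp formula $\phi$, the subgroup $\phi(M^\ast)$ is the annihilator of $D\phi(M)$, where $D$ is elementary duality (see \cite[3.1]{MP}). Hence $M=\bigcup_nD\phi_{\lambda,n}(M)$, and for each $\lambda$ there is $n$ such that $\phi_{\lambda,n}(M^\ast)$ annihilates $m$. As $K$ is uncountable, one $n$ serves for infinitely many $\lambda$. By Vandermonde's determinant, $\sigma$ is a linear combination of the vectors $a_{n+1,\lambda}$ for these $\lambda$. So $g(\sigma)$ lies in the sum of the corresponding subspaces $\phi_{\lambda,n}(M^\ast)$, and $g(\sigma)(m)=0$, a contradiction.
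\end{proof}

Two questions are not settled here. We do not know whether (ii)$\Rightarrow$(i) of \ref{main} holds for $\cD=\mbox{Mod-}R$ when $R$ is an uncountable artin algebra, beyond the case \ref{artin}. Nor do we know whether, over a countable ring, the equivalence in \ref{def} for all pairs already forces the conditions of \ref{main}.

\end{document}
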